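\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hF}{\widehat{\mathbb F}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\Yad}{Y^{\mathrm{ad}}}
\newcommand{\BD}{\textup{(BD)}}
\newcommand{\BDl}{\textup{(BD$_{\mathrm{loc}}$)}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Hyp}[Thm]{Hypothesis}
\newtheorem{Rem}[Thm]{Remark}
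\newtheorem{Rems}[Thm]{Remarks}

\title{Martingales after an arbitrary default:\\ the relative density approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Karoui, Jeanblanc and Jiao characterized the martingales of a filtration enlarged by a default time, assuming that this time has a conditional density. We give necessary and sufficient conditions, for martingales and for local martingales, with no assumption on the default time. After the default, a non-negative local martingale is recognized by differentiating the drifts of its projections with respect to the conditional law. We then determine exactly when the characterization keeps its original form, with one martingale of the reference filtration for each value of the default time. This is so if and only if, on past dates, later conditional laws are absolutely continuous with respect to earlier ones. This relative density hypothesis covers the density hypothesis, immersion, and honest, pseudo-honest and thin times. It also covers times which have no adapted density with respect to any $\sigma$-finite random measure.
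\end{abstract}

\section{Introduction}

A credit model is usually specified in a reference filtration $\bF$, whereas prices are local martingales of the filtration $\bG$ in which the default time $\tau$ is also observed. One therefore wants to recognize $\bG$-martingales by computations in $\bF$. El Karoui, Jeanblanc and Jiao \cite[Theorem 5.7]{EJJ} did this under the density hypothesis
\[
\PP(\tau\in d\theta\,|\,\F_t)=\alpha_t(\theta)\eta(d\theta),
\]
where $\eta$ is a deterministic non-atomic measure. The first part of their criterion concerns the process stopped at $\tau$. The second part, which we call \emph{pointwise}, asks that $(Y_t(\theta)\alpha_t(\theta),t\ge\theta)$ be an $\bF$-martingale for each value $\theta$ of the default time.

Callegaro, Jeanblanc and Zargari \cite{CJZ} gave another proof when the density is positive. They observe in their Remark 3.2 that the case of local martingales is harder, and state only a sufficient condition for it. The criterion has been extended to several defaults \cite{EJJ2} and to times which may coincide with stopping times \cite{JL}. Li and Rutkowski \cite{LR} give sufficient conditions for pseudo-honest times and for densities with respect to an adapted increasing process, a class also studied by Song \cite{Sdiff}. For the initial enlargement, see Fontana \cite{Fon}. Martingales stopped at $\tau$ can be studied without any hypothesis \cite{CDV,CS,Sdefl}. After $\tau$, the criteria that we know of require one of the above structures or an honest time \cite{Bar,CA,Jeu}.

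We first remove every assumption on $\tau$. For true martingales it is enough to test the projections $\E[Y_t\ind_{\{\tau\in I\}}|\F_t]$, where $I$ is a dyadic interval (Theorem \ref{Thm:mart}). For local martingales this test fails, even when $\tau$ is independent of $\bF$, because the projections may have a drift. We show that the right condition is that this drift, divided by the conditional probability of $I$, tends to zero as $I$ shrinks to $\tau$ (Theorem \ref{Thm:loc}). This result needs a bound on the negative part of $Y$, which is automatic for prices and deflators. For completely general processes we have a less explicit criterion, which involves a $\bG$-compensator (Corollary \ref{Cor:all}).

We then find the exact range of the pointwise criterion. Write $\pi_t$ for the conditional law of $\tau$ given $\F_t$. The criterion holds, for martingales and for local martingales, as soon as $\pi_t\ll\pi_s$ on $(0,s)$ for $s<t$, with $d\pi_t/d\pi_s$ in place of the density (Theorem \ref{Thm:point}). If this hypothesis fails, no pointwise criterion can hold, because some non-constant increasing process passes every pointwise test (Theorem \ref{Thm:sharp}). Under the original density hypothesis we obtain a necessary and sufficient condition for all local martingales (Corollary \ref{Cor:density}), which settles the point left open in \cite{CJZ}.

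The use of a product space comes from Jacod \cite{Jac}, Song \cite{Sloc}, and Ankirchner, Dereich and Imkeller \cite{ADI}. Measurable localization of parametrized local martingales goes back to Stricker and Yor \cite{SY}; we prove the version that we need. Behind Theorem \ref{Thm:loc} is F\"ollmer's idea \cite{Fol} that the mass lost by a local martingale is singular.

Section 2 describes the information and introduces the relative density hypothesis. Section 3 deals with local martingales depending on a parameter. Section 4 treats an arbitrary default time. Section 5 contains the pointwise characterization, its converse and an example.

\section{The information and the conditional law of the default}

\subsection{The filtrations}

Let $(\Omega,\mathcal A,\PP)$ be a complete probability space and $\bF$ a right-continuous filtration such that $\F_0$ contains the null sets. The default time $\tau$ is any random variable with values in $(0,\infty]$, and $\B$ is the Borel $\sigma$-algebra of $(0,\infty]$. The progressive and initial enlargements $\bG$ and $\bH$ are defined by
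\[
\G_t=\bigcap_{r>t}\F_r\vee\sigma(\tau\wedge r),\qquad \mathcal H_t=\bigcap_{r>t}\F_r\vee\sigma(\tau).
\]
We use two classical facts, valid for every $\tau$ (see \cite[XX.75]{DMM} and \cite{KLP,LR,Sosf}).
\begin{itemize}
\item[(F1)] Every $\bG$-optional process coincides on $[0,\tau)$ with an $\bF$-optional process. For every $\bG$-stopping time $T$ there is an $\bF$-stopping time $R$ with $T\wedge\tau=R\wedge\tau$.
\item[(F2)] $\G_t$ and $\mathcal H_t$ have the same trace on $\{\tau\le t\}$. Hence $T\vee\tau$ is a $\bG$-stopping time for every $\bH$-stopping time $T$.
\end{itemize}
Let $\pi_t$ be a regular conditional law of $\tau$ given $\F_t$. For a fixed set $I$, we denote by $\pi(I)$ the c\`adl\`ag version of the martingale $\PP(\tau\in I|\F_t)$. The c\`adl\`ag supermartingale $S_t=\PP(\tau>t|\F_t)$ is the survival process, and $A$ is the $\bF$-dual optional projection of $\ind_{[\tau,\infty)}$.

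\medskip
\noindent\textbf{Conventions.} Throughout, $Y$ is a c\`adl\`ag $\bG$-adapted process with $\E|Y_0|<\infty$. We write $X^T$ for $X$ stopped at $T$, and $\Yad=Y-Y^\tau$. A process is called integrable if each of its values is.

Martingales have a.s.\ right-continuous paths. We often use the \emph{stopping test}: an optional process, or a right-continuous adapted one, is a martingale if and only if its values at bounded stopping times are integrable and have the same expectation.

A process $X$ indexed by $[s,\infty)$ is a local martingale if $X-X_s$ is one. If $Z$ is a non-negative supermartingale, we say that $X$ is a \emph{local martingale on} $\{Z_->0\}$ if $X^{\rho_n}$ is a local martingale for every $n$, where
\begin{equation}\label{rho}
\rho_n=\inf\{t\ge s: Z_t<1/n\}.
\end{equation}

\subsection{Parametrized processes}

On $\Omega\times(0,\infty]$, let $\hF$ be the filtration $\widehat\F_t=\bigcap_{r>t}\F_r\otimes\B$. Let $\hP$ be the law of $\omega\mapsto(\omega,\tau(\omega))$ on $\F_\infty\otimes\B$. For a function $\Phi$ on this space and a random variable $\vartheta$, we write $\Phi(\vartheta)$ for $\omega\mapsto\Phi(\omega,\vartheta(\omega))$.

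The $\bH$-stopping times are exactly the times $T(\tau)$, where $T$ is an $\hF$-stopping time. Indeed, given an $\bH$-stopping time $T'$, write $\{T'<q\}=\{(\omega,\tau)\in\Lambda_q\}$ with $\Lambda_q\in\F_q\otimes\B$ for rational $q$, and set $T=\inf\{q:(\omega,\theta)\in\Lambda_q\}$.

A \emph{representative} of $Y$ is a right-continuous $\hF$-adapted process $Y_t(\theta)$ such that, almost surely, $Y_t=Y_t(\tau)$ for all $t\ge\tau$. We do not ask for $\mathcal O(\bF)\otimes\B$-measurability, which cannot always be achieved \cite{Bar,Sosf}.

\begin{Lem}\label{Lem:rep}
The process $Y$ has a representative.
\end{Lem}
\begin{proof}
Let $q$ be rational. For each $k$, $Y_q$ is the value at $\tau$ of an $\F_{q+1/k}\otimes\B$-measurable function. Taking the upper limit in $k$, and replacing infinite values by $0$, we get $Y_q=y_q(\tau)$ with $y_q$ measurable for $\widehat\F_q$. Let $\kappa(\omega,\theta)$ be the supremum of the rationals $r$ such that $(y_q(\omega,\theta),q\le r)$ is bounded and crosses each rational interval finitely many times. Then $\{\kappa>t\}\in\widehat\F_t$ and $\kappa(\tau)=\infty$ a.s. Take $Y_t(\theta)=\lim_{q\downarrow t,\,q>t}y_q(\theta)$ for $t<\kappa$, and $0$ otherwise.
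\end{proof}

For every non-negative $\F_\infty\otimes\B$-measurable $\Phi$ and every $r$, there is a non-negative $\F_r\otimes\B$-measurable function $\K_r\Phi$ such that
\begin{equation}\label{K}
\E[\Phi(\vartheta)\,|\,\F_r]=(\K_r\Phi)(\vartheta)\quad\text{a.s., for every $\F_r$-measurable $\vartheta$.}
\end{equation}
This is clear for $\Phi=f(\omega)g(\theta)$ and extends by the monotone class theorem.

\subsection{The relative density hypothesis}

The following hypothesis will be used only in Section 5.

\begin{Hyp}[Relative density]\label{Hyp}
For all $0<s<t$, almost surely, the restriction of $\pi_t$ to $(0,s)$ is absolutely continuous with respect to $\pi_s$.
\end{Hyp}

Set $\Q_s(d\omega,d\theta)=\PP(d\omega)\pi_s(\omega,d\theta)$ on $\F_\infty\otimes\B$. Since $\hP=\Q_t$ on $\F_t\otimes\B$, the hypothesis is equivalent to
\begin{equation}\label{ac}
\hP(\,\cdot\,\cap\{\theta<s\})\ll\Q_s\quad\text{on }\F_t\otimes\B,\qquad 0<s<t .
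\end{equation}
In that case \eqref{ac} also holds on $\widehat\F_t$ for $t\geq s$. We denote by $(\alpha_{s,t}(\theta),t\ge s)$ the density process, made right-continuous as in Lemma \ref{Lem:rep}, and call it the \emph{relative density}.

\begin{Pro}\label{Pro:class}
1) Hypothesis \ref{Hyp} holds if, for each $s$, there is a finite $\F_s$-measurable random measure $\nu_s$ such that $\pi_t\ll\nu_s$ on $(0,s)$, a.s., for each $t>s$.

2) It is preserved by absolutely continuous changes of probability.

3) If each of $\tau_1,\tau_2,\dots$ satisfies it and $\tau\in\{\tau_1,\tau_2,\dots\}$ a.s., then $\tau$ satisfies it.
\end{Pro}
\begin{proof}
1) The measurable Lebesgue decomposition gives $\Lambda\in\F_s\otimes\B$ whose sections satisfy $\pi_s(\Lambda)=0$ and $\ind_{\Lambda^c}\nu_s\ll\pi_s$. Since $\E[\pi_t(\Lambda)]=\hP(\Lambda)=\E[\pi_s(\Lambda)]=0$, we have $\pi_t\ll\ind_{\Lambda^c}\nu_s\ll\pi_s$ on $(0,s)$.

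2) By the Bayes formula, the new conditional law at time $t$ is absolutely continuous with respect to $\pi_t$. Apply 1) with $\nu_s=\pi_s$.

3) If $\pi^i_t$ is the conditional law of $\tau_i$, then $\pi_t\le\sum_i\pi^i_t$. Apply 1) with $\nu_s=\sum_i2^{-i}\pi_s^i$.
\end{proof}

\begin{Rems}
1) Under immersion, and more generally for the pseudo-honest times of \cite{LR}, $\pi_t$ is proportional to $\pi_s$ on $(0,s)$. Under the density hypothesis, take for $\nu_s$ a finite measure equivalent to $\eta$. The extensions in \cite{JL,LR,Sdiff} replace $\eta$ by the measure of an adapted increasing process, and its restriction to $(0,s)$ serves as $\nu_s$.

2) An honest time equals an $\F_s$-measurable variable $g_s$ on $\{\tau<s\}$, so one can take $\nu_s=\delta_{g_s}$. Part 3) of the proposition then covers thin times \cite{ACJ}. It also covers the order statistics of finitely many times of any of these kinds, whatever their joint law.

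3) The hypothesis fails if $\bF$ is generated by a Brownian motion $W$ and $\tau=(1+e^{W_2})^{-1}$, because $\pi_1$ is diffuse and $\pi_2$ is a Dirac mass in $(0,1)$.
\end{Rems}

\section{Local martingales depending on a parameter}

The difficulty with local martingales is that the localizing times depend on the parameter. We avoid choosing them by means of a canonical transformation.

Let $X$ be a c\`adl\`ag adapted process on $[s,\infty)$ with $X_s=0$, in any filtration satisfying the usual conditions. Set $X^*_t=\sup_{r\le t}|X_r|$, let $C^m$ be the compensator of $X^*\wedge m$, and let $C=\lim_mC^m$. When $C$ is finite, set
\begin{equation}\label{tilde}
w=(1+C)^{-2},\qquad \widetilde X_t=w_tX_t-\int_s^tX_{r-}\,dw_r .
\end{equation}

\begin{Lem}\label{Lem:canon}
If $C$ is finite, then $\E[\sup_t|\widetilde X_t|]\le1$. The process $X$ is a local martingale if and only if $C$ is finite and $\widetilde X$ is a martingale.
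\end{Lem}
\begin{proof}
The processes $X^*\wedge(m+1)-X^*\wedge m$ are increasing, hence so are the $C^{m+1}-C^m$. Moreover $\E[C_T]=\E[X_T^*]$ for every stopping time $T$. If $X$ is a local martingale, then $X^*$ is locally integrable, so $C$ is finite.

Suppose that $C$ is finite. It is then a locally uniform limit of the $C^m$, hence c\`adl\`ag and predictable, and it is the compensator of $X^*$. Since $w$ decreases,
\[
|\widetilde X_t|\le w_tX^*_t-\int_s^tX^*_{r-}dw_r=\int_s^tw_r\,dX_r^*,\qquad
\E\int_s^\infty w\,dX^*=\E\int_s^\infty\frac{dC}{(1+C)^2}\le1 .
\]
By \eqref{tilde}, $X$ is a semimartingale if and only if $\widetilde X$ is. In that case $\widetilde X=\int w\,dX$, because $w$ is predictable with finite variation. As $w$ and $1/w$ are predictable and locally bounded, $X$ is a local martingale if and only if $\widetilde X$ is. The bound above makes $\widetilde X$ a true martingale in that case.
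\end{proof}

In the rest of this section we fix $s\ge0$, a probability space $(E,\mathcal E,\lambda)$ and an $\F_s\otimes\mathcal E$-measurable family $(\vartheta(u),u\in E)$ with values in $(0,\infty]$. Let $\Q$ be the image of $\PP\otimes\lambda$ under $(\omega,u)\mapsto(\omega,\vartheta(u)(\omega))$. Processes are indexed by $[s,\infty)$.

\begin{Lem}\label{Lem:subst}
Let $M$ be right-continuous and $\hF$-adapted.

1) If $M$ is $\Q$-integrable, it is a $\Q$-martingale if and only if $M(\vartheta(u))$ is an $\bF$-martingale for $\lambda$-a.e.\ $u$.

2) $M$ is a $\Q$-local martingale if and only if $M(\vartheta(u))$ is an $\bF$-local martingale for $\lambda$-a.e.\ $u$.
\end{Lem}
\begin{proof}
By Fubini's theorem, a measurable property holds $\Q$-a.s.\ if and only if, for a.e.\ $u$, it holds $\PP$-a.s.\ after substituting $\vartheta(u)$. Optional and predictable processes of the $\Q$-completion of $\hF$ are indistinguishable from optional and predictable processes of $\hF$. We may therefore work in the completion, and substitution preserves these two classes for a.e.\ $u$.

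1) For $r\ge s$, \eqref{K} shows that $\K_r$ is the $\Q$-conditional expectation given $\F_r\otimes\B$. For bounded $f$ and $g$, the map $r\mapsto\K_r(fg)=\E[f|\F_r]g$ is right-continuous in $L^1(\Q)$. Hence $\widehat\F_r$ and $\F_r\otimes\B$ agree up to $\Q$-null sets.

By right-continuity, the martingale property need only be checked for pairs $r<t$ in a countable dense set containing $s$. For such a pair, \eqref{K} shows that $\K_rM_t^+-\K_rM_t^-=M_r$ holds $\Q$-a.s.\ if and only if $\E[M_t(\vartheta(u))|\F_r]=M_r(\vartheta(u))$ for a.e.\ $u$.

2) We may assume $M_s=0$. Under either condition, $M$ is $\Q$-a.s.\ c\`adl\`ag. Form $C^m$ and $C$ under $\Q$. By 1), applied to $M^*\wedge m-C^m$, the process $C^m(\vartheta(u))$ is the $\bF$-compensator of $M^*(\vartheta(u))\wedge m$ for a.e.\ $u$. So the construction of $C$, and then that of $\widetilde M$, commutes with substitution for a.e.\ $u$. If $C$ is finite, $\widetilde M$ is $\Q$-integrable. The result follows from Lemma \ref{Lem:canon} and from 1) applied to $\widetilde M$.
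\end{proof}

\begin{Pro}\label{Pro:transfer}
Let $J\in\B$. Suppose that $\hP(\cdot\cap\{\theta\in J\})\ll\Q$ on each $\widehat\F_t$, with right-continuous density process $\alpha$. Let $X$ be right-continuous and $\hF$-adapted.

1) If $\ind_{\{\tau\in J\}}X(\tau)$ is integrable, it is an $\bH$-martingale if and only if $(X\alpha)(\vartheta(u))$ is an $\bF$-martingale for $\lambda$-a.e.\ $u$.

2) $\ind_{\{\tau\in J\}}X(\tau)$ is an $\bH$-local martingale if and only if $(X\alpha)(\vartheta(u))$ is an $\bF$-local martingale on $\{\alpha_-(\vartheta(u))>0\}$ for $\lambda$-a.e.\ $u$.
\end{Pro}
\begin{proof}
For a bounded $\hF$-stopping time $\sigma$ we have $\E[\ind_{\{\tau\in J\}}X_\sigma(\tau)]=\E_\Q[X_\sigma\alpha_\sigma]$, and likewise with $|X|$. By the stopping test, for any $\hF$-stopping time $T$,
\begin{equation}\label{bayes}
\ind_{\{\tau\in J\}}X^T(\tau)\text{ is an $\bH$-martingale}\iff (X\alpha)^T\text{ is a $\Q$-martingale.}
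\end{equation}
With $T=\infty$ and Lemma \ref{Lem:subst}, this proves 1).

For 2), we may assume $X_s=0$, since $X_s\alpha$ is a local martingale. Define $\rho_n$ by \eqref{rho} with $Z=\alpha$. By Lemma \ref{Lem:subst}, the stated condition means that each $(X\alpha)^{\rho_n}$ is a $\Q$-local martingale.

Suppose first that $T_k$ increases and that $T_k(\tau)$ is a localizing sequence for $\ind_{\{\tau\in J\}}X(\tau)$. Since $\alpha\ge1/n$ before $\rho_n$,
\[
\Q(T_k<\rho_n\wedge t)\le n\,\E_\Q[\alpha_{T_k}\ind_{\{T_k<t\}}]\le n\,\PP(T_k(\tau)<t)\longrightarrow0 .
\]
By \eqref{bayes}, the times equal to $T_k$ on $\{T_k<\rho_n\}$ and to $\infty$ elsewhere localize $(X\alpha)^{\rho_n}$.

Conversely, if $T_k$ localizes $(X\alpha)^{\rho_n}$ under $\Q$, then $T_k(\tau)\uparrow\infty$ a.s.\ on $\{\tau\in J\}$, by absolute continuity. So $\ind_{\{\tau\in J\}}X^{\rho_n}(\tau)$ is an $\bH$-local martingale. Finally,
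\[
\PP(\tau\in J,\ \rho_n(\tau)\le t)=\E_\Q[\alpha_{\rho_n}\ind_{\{\rho_n\le t\}}]\le1/n. \qedhere
\]
\end{proof}

\section{Characterization of $\bG$-martingales for an arbitrary default time}

No hypothesis is made on $\tau$ in this section.

\subsection{Before the default}

Let $y$ be an $\bF$-optional process equal to $Y$ on $[0,\tau)$. By the Radon--Nikod\'ym theorem there are $\bF$-optional processes $z^\pm$, with values in $[0,\infty]$, such that
\[
\E[h_\tau Y_\tau^\pm\ind_{\{\tau<\infty\}}]=\E\int_0^\infty h_rz_r^\pm\,dA_r
\]
for all $\bF$-optional $h\ge0$. Set $\bar A_t=\int_0^t(z^++z^-)\,dA$ and, where $\bar A_t$ is finite,
\[
U_t=y_tS_t+\int_0^t(z_r^+-z_r^-)\,dA_r .
\]
With $\rho_n=\inf\{t:S_t<1/n\}$, consider the two conditions
\begin{itemize}
\item[] \BD\quad $\bar A$ is integrable and $U$ is an $\bF$-martingale;
\item[] \BDl\quad for each $n$, $\bar A^{\rho_n}$ is $\bF$-locally integrable and $U^{\rho_n}$ is an $\bF$-local martingale.
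\end{itemize}
The next result is close to known ones. See \cite[Proposition 5.1]{EJJ} under the density hypothesis, and \cite{CS,Sdefl} for processes with no jump at $\tau$.

\begin{Pro}\label{Pro:before}
$Y^\tau$ is a $\bG$-martingale if and only if \BD\ holds. It is a $\bG$-local martingale if and only if \BDl\ holds.
\end{Pro}
\begin{proof}
For a bounded $\bF$-stopping time $R$ we have $\E|Y_{R\wedge\tau}|=\E[|y_R|S_R+\bar A_R]$. When this is finite, $\E[Y_{R\wedge\tau}]=\E[U_R]$. Now let $R$ be any $\bF$-stopping time. By (F1) and the stopping test, $Y^{R\wedge\tau}$ is a $\bG$-martingale if and only if $\bar A^R$ is integrable and $U^R$ is an $\bF$-martingale. Taking $R=\infty$ gives the first assertion.

If $T_k$ localizes $Y^\tau$, choose increasing $\bF$-stopping times $R_k$ with $R_k\wedge\tau=T_k\wedge\tau$. Then
\[
\PP(R_k<\rho_n\wedge t)\le n\,\E[S_{R_k}\ind_{\{R_k<t\}}]=n\,\PP(R_k<\tau\wedge t)\le n\,\PP(T_k<t)\longrightarrow0,
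\]
which gives \BDl. Conversely, under \BDl\ each $Y^{\rho_n\wedge\tau}$ is a $\bG$-local martingale, and $\PP(\rho_n<\tau)=\E[S_{\rho_n}\ind_{\{\rho_n<\infty\}}]\le1/n$.
\end{proof}

\subsection{After the default}

For a dyadic number $s>0$, set
\[
Y^{(s)}_t=\ind_{\{\tau<s\}}Y_t,\qquad t\ge s .
\]
To recover $\Yad$ from these processes in the local case, we need the condition
\begin{itemize}
\item[] (I)\quad the process $\sup_{r\le t}Y_r^-$ is $\bG$-locally integrable.
\end{itemize}
It holds for every local martingale, and for every $Y$ which is bounded below or has jumps bounded below.

\begin{Pro}\label{Pro:glue}
1) An integrable $Y$ is a $\bG$-martingale if and only if \BD\ holds and every $Y^{(s)}$ is a $\bG$-martingale.

2) $Y$ is a $\bG$-local martingale if and only if \BDl\ and \textup{(I)} hold and every $Y^{(s)}$ is a $\bG$-local martingale.
\end{Pro}
\begin{proof}
Necessity follows from Proposition \ref{Pro:before}. For sufficiency it remains to treat $\Yad$. Let $\tau_k=2^{-k}(\lfloor2^k\tau\rfloor+1)$, which decreases to $\tau$, and
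\[
Z^k_t=Y_t-Y_{t\wedge\tau_k}=\sum_{s\in2^{-k}\mathbb N,\ 0<s\le t}\ind_{\{\tau_k=s\}}\big(Y_t^{(s)}-Y_s^{(s)}\big).
\]
Each $Z^k$ is a martingale in case 1) and a local martingale in case 2). Moreover $Z^k_t\to\Yad_t$ for all $t$.

In case 1), $Z^k_t=Y_t-\E[Y_t|\G_{t\wedge\tau_k}]$ is uniformly integrable in $k$. Hence $\Yad$ is a martingale.

In case 2), let $T$ be a bounded stopping time such that $Y_T^-$ is integrable and $|Y|\le c$ on $[0,T)$ for some constant $c$. By (I), there are such times increasing to $\infty$. On $[0,T]$ we have $Z^k\ge-2c-Y_T^-$, so $\E[Z^k_T]\le0$. By Fatou's lemma, $\Yad_T$ is integrable. Since $|Z^k|\le2c+|\Yad_T|$ on $[0,T]$, the processes $(Z^k)^T$ are martingales and converge in $L^1$ to $(\Yad)^T$.
\end{proof}

\begin{Rem}
Condition (I) cannot be omitted. Take $\tau=1$, let $\bF$ be generated by a Poisson process with jump times $T_i$ marked by independent symmetric signs $\varepsilon_i$, and set $Y_t=\sum_{1<T_i\le t}\varepsilon_i/(T_i-1)$. The other conditions of 2) hold. But the variation of $Y$ is not locally integrable, since $\int_1^tdr/(r-1)=\infty$, so $Y$ is not a local martingale.
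\end{Rem}

Suppose now that $Y$ is integrable. For a dyadic interval $I=[j2^{-n},(j+1)2^{-n})$, with right endpoint $b(I)$, set
\[
N_t(I)=\E[Y_t\ind_{\{\tau\in I\}}\,|\,\F_t],\qquad t\ge b(I).
\]
For $n$ large enough, $[0,s)$ has a partition $\D_n(s)$ into dyadic intervals of length $2^{-n}$; we consider only such $n$.

The mean variation $\Var_{s,t}(X)$ of an integrable adapted process is the supremum, over subdivisions $(t_k)$ of $[s,t]$, of the sum of the $L^1$-norms of the conditional expectations of $X_{t_{k+1}}-X_{t_k}$ at time $t_k$. We compute it in $\bF$ for $N(I)$ and in $\bG$ for $Y^{(s)}$. Put
\[
v(s,t)=\sup_n\sum_{I\in\D_n(s)}\Var_{s,t}(N(I)).
\]
For fixed $s$ and $r\ge s$, let $\G^n_r=\F_r\vee\sigma(\{\tau\in I\},I\in\D_n(s))$ and $\G^\circ_r=\bigvee_n\G^n_r$. On $\{\tau<s\}$, the trace of $\G_r^\circ$ is that of $\F_r\vee\sigma(\tau)$. Therefore
\begin{equation}\label{traces}
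\G^\circ_r\subset\G_r\subset\G^\circ_{r'}\quad\text{on }\{\tau<s\},\qquad s\le r<r'.
\end{equation}

\begin{Lem}\label{Lem:var}
For $s<t<t'$, we have $v(s,t)\le\Var_{s,t}(Y^{(s)})\le v(s,t')$.
\end{Lem}
\begin{proof}
Write $X=Y^{(s)}$. For $s\le r<r'$,
\[
\sum_{I\in\D_n(s)}\E\big|\E[N_{r'}(I)-N_r(I)|\F_r]\big|=\E\big|\E[X_{r'}-X_r|\G^n_r]\big| ,
\]
and this increases to $\E|\E[X_{r'}-X_r|\G^\circ_r]|$. So $v(s,t)$ is the mean variation of $X$ computed with the $\sigma$-algebras $\G^\circ_r$. The first inequality follows from Jensen's inequality.

Suppose that $v(s,t')<\infty$. Given $r\in[s,t]$, choose $r_j\le t'$ strictly decreasing to $r$ and avoiding the countably many fixed times of discontinuity of $Y$. By \eqref{traces}, $X_{r_j}=X_{r_j-}$ is $\G^\circ_{r_j}$-measurable. With $d_i=\E[X_{r_i}-X_{r_{i+1}}|\G^\circ_{r_{i+1}}]$, we get
\[
X_{r_j}=\E\Big[X_{r_1}-\sum_{i<j}d_i\,\Big|\,\G^\circ_{r_j}\Big],\qquad\sum_i\E|d_i|\le v(s,t').
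\]
Thus $(X_{r_j})$ is uniformly integrable and converges to $X_r$ in $L^1$. Now approximate each point of a subdivision of $[s,t]$ from the right in this way. Since $\G_r\subset\G^\circ_{r_j}$ on $\{\tau<s\}$, Jensen's inequality gives the second inequality in the limit.
\end{proof}

\subsection{The characterization theorems}

\begin{Thm}\label{Thm:mart}
Let $\tau$ be arbitrary. An integrable $Y$ is a $\bG$-martingale if and only if \BD\ holds and $(N_t(I),t\ge b(I))$ is an $\bF$-martingale for every dyadic interval $I$.
\end{Thm}
\begin{proof}
The last condition says that $v$ vanishes identically. Apply Lemma \ref{Lem:var} and Proposition \ref{Pro:glue}.
\end{proof}

\begin{Rem}
One cannot simply insert the word ``local'' in this statement. Let $\bF$ be generated by a three-dimensional Brownian motion $W$, and let $\tau$ be uniform on $(0,1)$ and independent of $W$. Choose a Borel map $\psi$ such that $\psi(\tau)$ has the standard Gaussian density $\varphi$ on $\mathbb R^3$. Set $Y_t=|W_t-W_1-\psi(\tau)|^{-1}$ for $t\ge1$ and $Y_t=\E[Y_1|\G_t]$ for $t<1$. This is a positive $\bG$-local martingale. However, $N_t([0,1))=h(W_t-W_1)$ with $\Delta h=-4\pi\varphi<0$, which is not a local martingale. This is a variant of a phenomenon studied in \cite{FP}. It also shows that the sufficient condition of \cite[Remark 3.2]{CJZ} is not necessary.
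\end{Rem}

If $v$ is finite everywhere, the proof below shows that for $I\in\D_n(s)$, the process $N(I)$ has a c\`adl\`ag version on $[s,t]$ which is a special $\bF$-semimartingale. We denote by $D(I)$ its predictable finite variation part.

\begin{Thm}\label{Thm:loc}
Let $\tau$ be arbitrary and let $Y$ be integrable. Suppose that $Y\ge0$ or, more generally, that $\sup_{T\le t}\E[Y_T^-]<\infty$ for each $t$, where $T$ runs over $\bG$-stopping times. Then $Y$ is a $\bG$-local martingale if and only if

1) \BDl\ holds;

2) for all dyadic $0<s<t$, we have $v(s,t)<\infty$ and
\begin{equation}\label{diff}
\lim_{n\to\infty}\sum_{I\in\D_n(s)}\E\bigg[\pi_t(I)\bigg(1\wedge\int_s^t\frac{|dD_r(I)|}{\pi_{r-}(I)}\bigg)\bigg]=0 .
\end{equation}
When $Y\ge0$, the finiteness of $v$ may be replaced by the condition that every $N(I)$ is an $\bF$-supermartingale.
\end{Thm}
\begin{proof}
The assumption implies (I), as one sees by stopping when $|Y|$ first exceeds a given level.

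Suppose that $Y$ is a local martingale, localized by $T_k$. The process $Y\ind_{[0,T_k)}=Y^{T_k}-Y_{T_k}\ind_{[T_k,\infty)}$ has mean variation on $[0,t]$ at most
\[
\E|Y_{T_k\wedge t}|=\E[Y_0]+2\E[Y^-_{T_k\wedge t}],
\]
which is bounded in $k$. Letting $k\to\infty$, we see that $Y$ has finite mean variation. So $v$ is finite by Lemma \ref{Lem:var}. If $Y\ge0$, then $Y$ is a supermartingale, and so are the $N(I)$. Conversely, if the $N(I)$ are supermartingales, then $v(s,t)=\E[Y^{(s)}_s-Y^{(s)}_t]<\infty$.

By Proposition \ref{Pro:glue}, it remains to prove the following when $v$ is finite everywhere: $X=Y^{(s)}$ is a local martingale on $[s,t]$ if and only if \eqref{diff} holds.

By Lemma \ref{Lem:var}, $X$ has finite mean variation on $[s,t]$. By Rao's theorem \cite[Chapter VI]{DM}, it is the difference of two non-negative c\`adl\`ag supermartingales. Their Doob--Meyer decompositions give
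\[
X=M^1-M^2+V .
\]
Here $M^1,M^2$ are non-negative integrable $\bG$-local martingales, and $V$ is $\bG$-predictable, with integrable variation and $V_s=0$. We may take all three to vanish on $\{\tau\ge s\}$. The process $X$ is a local martingale if and only if $V=0$.

Let $L$ be one of these three processes, and consider $\E[L_r\ind_{\{\tau\in I\}}|\F_r]$. For $L=M^i$, this is a non-negative supermartingale with right-continuous expectation. For $L=V$, it is a martingale plus the $\bF$-dual predictable projection of $\ind_{\{\tau\in I\}}V$. In both cases it has a c\`adl\`ag version which is a special semimartingale. Let $D^L(I)$ be its drift, started at $0$, and set
\[
\Gamma^n_r(L)=\sum_{I\in\D_n(s)}\ind_{\{\tau\in I\}}\int_s^r\frac{dD^L(I)}{\pi_-(I)} .
\]
This is well defined because the paths of $\pi(I)$ are bounded away from $0$ on $\{\tau\in I\}$. The definition extends linearly in $L$. The sum in \eqref{diff} equals $\E[1\wedge\int_s^t|d\Gamma^n(X)|]$, so \eqref{diff} says that the variation of $\Gamma^n(X)$ tends to $0$ in probability. The theorem thus follows from the next two steps.

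\medskip
\noindent\emph{Step 1: for $M=M^i$, the variation of $\Gamma^n(M)$ tends to $0$ in probability.}

The process $\Gamma^n(M)$ is decreasing. Let $\sigma$ be a $(\G^n_r)$-stopping time with finitely many values in $[s,t]$. On $\{\tau\in I\}$ it equals an $\bF$-stopping time $\sigma_I$ of the same kind. The predictable projection of $\ind_{\{\tau\in I\}}$ is $\pi_-(I)$, so
\begin{equation}\label{loss}
\E|\Gamma^n_\sigma(M)|\le\sum_I\E[-D^M_{\sigma_I}(I)]\le\sum_I\E[(M_s-M_{\sigma_I})\ind_{\{\tau\in I\}}]=\E[M_s-M_\sigma].
\end{equation}
The second inequality holds because the local martingale part of a non-negative supermartingale is non-negative, hence a supermartingale.

Fix $\varepsilon>0$. Choose a $\bG$-stopping time $T$ with values in $[s,t]$, equal to $t$ on $\{\tau\ge s\}$, such that $\PP(T<t)<\varepsilon$ and $\E[M_T]=\E[M_s]$. Let $T'=t\wedge2^{-k}(\lfloor2^kT\rfloor+1)$. By Fatou's lemma we can fix $k$ such that $\E[M_{T'}]>\E[M_s]-\varepsilon$. By \eqref{traces}, $T'$ is a $(\G^\circ_r)$-stopping time with finitely many values.

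Approximate each event $\{T'=r\}$, $r<t$, by an event of $\G^n_r$. Let $\sigma_n$ be the first $r$ whose approximating event occurs, and $t$ if there is none. These are $(\G^n_r)$-stopping times with $\PP(\sigma_n\ne T')\to0$. Since $M\ge0$, we have $\liminf_n\E[M_{\sigma_n}]\ge\E[M_{T'}]$. Hence some $\sigma=\sigma_{n_0}$ satisfies
\[
\PP(\sigma<t)<\varepsilon,\qquad \E[M_s-M_\sigma]<\varepsilon .
\]
It is a $(\G_r^n)$-stopping time for every $n\ge n_0$. For these $n$, \eqref{loss} gives $\E[1\wedge|\Gamma^n_t(M)|]\le2\varepsilon$.

\medskip
\noindent\emph{Step 2: the variation of $\Gamma^n(V)$ tends to $0$ in probability if and only if $V=0$.}

Let $h=\sum_{I\in\D_n(s)}\ind_{\{\tau\in I\}}h^I$, where the $h^I$ are bounded and $\bF$-predictable. Then
\begin{equation}\label{dual}
\E\int_s^th\,d\Gamma^n(V)=\sum_I\E\int_s^th^I\ind_{\{\pi_-(I)>0\}}\,dD^V(I)=\E\int_s^th\,dV .
\end{equation}
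The same identity holds for the variation $\bar V$ of $V$. The increasing process $\gamma^n=\Gamma^n(\bar V)$ dominates the variation of $\Gamma^n(V)$. For $c>0$, taking $h=\ind_{\{\gamma^n>c\}}$ gives
\[
\E[(\gamma_t^n-c)^+]\le\E\int_s^t\ind_{\{\gamma^n>c\}}d\gamma^n\le\E[\bar V_t\ind_{\{\gamma^n_t>c\}}],\qquad\PP(\gamma_t^n>c)\le\frac{\E[\bar V_t]}{c}.
\]
So $(\gamma^n_t)$ is uniformly integrable.

If the variation of $\Gamma^n(V)$ tends to $0$ in probability, it therefore tends to $0$ in $L^1$. By \eqref{dual}, $\E[\ind_\Lambda(V_t-V_r)]=0$ for all $m$ and all $\Lambda\in\G^m_r$, hence for all $\Lambda\in\G^\circ_r$. By \eqref{traces} and right-continuity, $V$ is a $\bG$-martingale. Being predictable with finite variation, it vanishes. The converse is obvious.
\end{proof}

Without integrability, the processes $N(I)$ need not be defined. The transformation \eqref{tilde} reduces this case to Theorem \ref{Thm:mart}.

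\begin{Cor}\label{Cor:all}
Let $\tau$ and $Y$ be arbitrary, and form $C$ and $\widetilde X$ from $X=\Yad$ in $\bG$. Then $Y$ is a $\bG$-local martingale if and only if \BDl\ holds, $C$ is finite, and $(\E[\widetilde X_t\ind_{\{\tau\in I\}}|\F_t],t\ge b(I))$ is an $\bF$-martingale for every dyadic interval $I$.
\end{Cor}
\begin{proof}
If $C$ is finite, $\widetilde X$ is integrable and vanishes on $[0,\tau]$, so it satisfies \BD. Combine Proposition \ref{Pro:before}, Lemma \ref{Lem:canon} and Theorem \ref{Thm:mart}.
\end{proof}

\section{The pointwise characterization and its exact range}

\subsection{Characterization by relative densities}

The possible values of the default time may now depend on $\omega$, so we label them by conditional quantiles:
\[
\vartheta_s(u)=\inf\{\theta:\pi_s((0,\theta])\ge u\},\qquad 0<u<1 .
\]
This family is jointly measurable for $\F_s$ and the Borel sets of $(0,1)$. With $\lambda$ the Lebesgue measure, the measure $\Q$ of Section 3 is $\Q_s$.

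\begin{Thm}\label{Thm:point}
Assume Hypothesis \ref{Hyp}, and take any representative of $Y$. For dyadic $s>0$ and $t\ge s$, set
\[
Y^{s,u}_t=Y_t(\vartheta_s(u)),\qquad\alpha^{s,u}_t=\alpha_{s,t}(\vartheta_s(u)).
\]

1) An integrable $Y$ is a $\bG$-martingale if and only if \BD\ holds and, for every $s$ and a.e.\ $u$, the product $Y^{s,u}\alpha^{s,u}$ is an $\bF$-martingale.

2) $Y$ is a $\bG$-local martingale if and only if \BDl\ and \textup{(I)} hold and, for every $s$ and a.e.\ $u$, the product $Y^{s,u}\alpha^{s,u}$ is an $\bF$-local martingale on $\{\alpha^{s,u}_->0\}$.
\end{Thm}
\begin{proof}
The process $Y^{(s)}$ vanishes outside $\{\tau<s\}$. By (F2), it is a martingale, or a local martingale, in $\bG$ if and only if it is one in $\bH$. Apply Proposition \ref{Pro:transfer} with $\vartheta=\vartheta_s$ and $J=(0,s)$, and then Proposition \ref{Pro:glue}.
\end{proof}

For an honest time there is a single test for each $s$, on the process $Y_t(g_s)\PP(\tau<s|\F_t)$. Under the density hypothesis the tests can start at the default time itself, and condition (I) disappears.

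\begin{Cor}\label{Cor:density}
Suppose that $\pi_t(d\theta)=\alpha_t(\theta)\eta(d\theta)$ for every $t$, where $\eta$ is deterministic and $\sigma$-finite, and $\alpha$ is the right-continuous $\hF$-adapted version of the density \cite{Jac}. The measure $\eta$ may have atoms and $\alpha$ may vanish. Then $Y$ is a $\bG$-local martingale if and only if

1) \BDl\ holds, where now
\[
U_t=y_tS_t+\int_0^tY_r(r)\alpha_r(r)\eta(dr),\qquad\bar A_t=\int_0^t|Y_r(r)|\alpha_r(r)\eta(dr);
\]

2) for $\eta$-a.e.\ $\theta$, the process $\ind_{\{\theta\le t\}}(Y_t(\theta)-Y_\theta(\theta))\alpha_t(\theta)$ is an $\bF$-local martingale on $\{\alpha_-(\theta)>0\}$.
\end{Cor}
\begin{proof}
We may assume that $\eta$ is a probability. Optional stopping under $\PP\otimes\eta$ at the $\hF$-stopping time $\theta$ gives
\[
\E[h_\tau Y_\tau^\pm\ind_{\{\tau<\infty\}}]=\E\int_{(0,\infty)}h_rY_r(r)^\pm\alpha_r(r)\eta(dr)
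\]
for $\bF$-optional $h\ge0$. This identifies $\int z^\pm dA$. By Proposition \ref{Pro:before}, condition 1) says that $Y^\tau$ is a $\bG$-local martingale.

Now apply Proposition \ref{Pro:transfer} with $s=0$, $E=J=(0,\infty]$, $\lambda=\eta$ and $\vartheta(u)=u$. It shows that 2) holds if and only if $\Yad$ is an $\bH$-local martingale. Stopping $\Yad$ at $T$ or at $T\vee\tau$ gives the same process. By (F2) and the stopping test, $\Yad$ is therefore a local martingale in $\bH$ if and only if it is one in $\bG$ (compare \cite{KLP}).
\end{proof}

\begin{Rem}
True and local martingales have to be kept apart. The arXiv version of \cite[Theorem 5.7]{EJJ} asks only for a local martingale before the default, and this does not make $Y$ a true martingale. For example, take $\tau$ exponential and independent of $\bF$, and $Y=M^\tau$ with $M$ a positive strict $\bF$-local martingale.
\end{Rem}

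\subsection{Necessity of the relative density hypothesis}

A \emph{pointwise test} consists of an $\bF$-stopping time $R$, an $\F_R$-measurable value $\vartheta$ of the parameter and a weight process $\beta$. It asks that $Y(\vartheta)\beta$ be an $\bF$-martingale, or an $\bF$-local martingale, on a stochastic interval starting at $R$. Since the constant $1$ must pass the test, $\beta$ itself is required to have that property. The after-default conditions of \cite[Theorem 5.7]{EJJ} and of Theorem \ref{Thm:point} are families of such tests.

\begin{Thm}\label{Thm:sharp}
Hypothesis \ref{Hyp} fails if and only if there is an $\hF$-stopping time $\zeta$ with the following properties:

1) the event $\{\zeta(\tau)<\infty\}$ has positive probability, and $\zeta(\tau)>\tau$ on it;

2) $\PP(R<\zeta(\vartheta)<\infty)=0$ for every $\bF$-stopping time $R$ and every $\F_R$-measurable $\vartheta$.

\noindent In that case $Y_t=\ind_{\{\zeta(\tau)\le t\}}$ is $\bG$-adapted and is not a $\bG$-local martingale. Yet it satisfies \BD, and its representative $\ind_{\{\zeta(\theta)\le t\}}$ passes every pointwise test.

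Consequently, there is a family of pointwise tests which, together with \BD, characterizes the representatives of bounded $\bG$-martingales if and only if Hypothesis \ref{Hyp} holds.
\end{Thm}
\begin{proof}
Suppose that such a $\zeta$ exists. By (F2), $\zeta(\tau)$ is a $\bG$-stopping time. The process $Y$ is increasing and not constant, so it is not a local martingale. It vanishes on $[0,\tau]$, so \BD\ holds. By 2), $Y(\vartheta)$ is a.s.\ equal on $[R,\infty)$ to the bounded $\F_R$-measurable variable $Y_R(\vartheta)$. Hence every test is passed. By Theorem \ref{Thm:point}, Hypothesis \ref{Hyp} must fail.

Conversely, suppose that \eqref{ac} fails for some $s<t$. For each rational $r>s$, choose a $\Q_s$-null set $\Lambda_r\in\F_r\otimes\B$ which carries the singular part of $\hP$ with respect to $\Q_s$ on $\F_r\otimes\B$. Set
\[
\zeta_0(\omega,\theta)=\inf\{r>s,\ r\text{ rational}:(\omega,\theta)\in\Lambda_r\}\quad\text{if }\theta<s,
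\]
and $\zeta_0=\infty$ if $\theta\ge s$. This is an $\hF$-stopping time with $\zeta_0\ge s$, and
\[
\Q_s(\zeta_0<\infty)=0<\hP(\zeta_0<\infty).
\]
We now modify it on a $\hP$-null set so as to obtain 2) for all $R$ and $\vartheta$ at once.

For $r=s$ and for rational $r>s$, let
\[
O_r=\{\K_r\ind_{\{\zeta_0<\infty\}}>0\}\in\F_r\otimes\B .
\]
Since $\K_r$ is a conditional expectation under $\Q_s$, we have $\Q_s(O_r)=0$. As $\hP=\Q_s$ on $\F_s\otimes\B$, it follows that $\hP(O_s)=0$. For $r>s$, the set $O_r\cap\{r<\zeta_0<\infty\}$ is contained in $O_r\setminus\Lambda_r$, which is $\hP$-null by the choice of $\Lambda_r$. Define $\zeta=\infty$ on
\[
O_s\cup\bigcup_{r>s}\big(O_r\cap\{r<\zeta_0\}\big),
\]
and $\zeta=\zeta_0$ elsewhere. This set belongs to $\widehat\F_{\zeta_0}$, so $\zeta$ is a stopping time. Moreover $\zeta=\zeta_0$, $\hP$-a.s., which gives 1).

Let $r$ be rational, let $\vartheta$ be $\F_r$-measurable, and put $r'=r\vee s$. By construction,
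\[
\{r<\zeta(\vartheta)<\infty\}\subset\{\zeta_0(\vartheta)<\infty\}\cap\{(\K_{r'}\ind_{\{\zeta_0<\infty\}})(\vartheta)=0\}.
\]
The right-hand side is negligible by \eqref{K}. Finally, an $\F_R$-measurable variable coincides on $\{R<r\}$ with an $\F_r$-measurable one. The event in 2) is the union of the events $\{R<r<\zeta(\vartheta)<\infty\}$ over rational $r$, so it is negligible.

The last assertion follows from the above and from Theorem \ref{Thm:point}.
\end{proof}

\subsection{An example of cascade type}

We show that the relative density need not be a ratio of densities, even if the reference measure is allowed to be random.

Let $\tau$ be uniform on $(0,1)$. For a dyadic interval $I\subset[0,1)$, let $h_I$ equal $1$ on the left half of $I$, $-1$ on its right half and $0$ elsewhere. Given $\tau$, let the $\xi_I$ be independent signs with means $h_I(\tau)/2$. Let $\F_t$ be generated by the null sets and the $\xi_I$ with $b(I)\le t$.

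A non-empty product of distinct functions $h_I$ has integral zero. Hence the $\xi_I$ are, unconditionally, independent and symmetric. In particular $\bF$ is right-continuous. A point $\theta<s$ belongs to only finitely many $I$ with $b(I)>s$. Comparing the conditional and unconditional laws of the corresponding signs, we find that Hypothesis \ref{Hyp} holds, with
\begin{equation}\label{cascade}
\alpha_{s,t}(\theta)=\prod_{I\ni\theta,\ s<b(I)\le t}\Big(1+\tfrac12\xi_Ih_I(\theta)\Big),\qquad\theta<s .
\end{equation}

\begin{Pro}
In this model there are no $\sigma$-finite random measure $\eta$ and $\F_t\otimes\B$-measurable functions $a_t$ such that, for every $t$, $\pi_t=a_t\,\eta$ on $(0,t)$ a.s. Moreover $\tau$ is not pseudo-honest.
\end{Pro}
\begin{proof}
Suppose that $\eta$ and $a$ exist. For rational $s<1$, we have a.s.\ on $\{\tau<s\}$
\[
\log a_1(\tau)=\log a_s(\tau)+\log\alpha_{s,1}(\tau),
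\]
and all three terms are finite. Condition on $\F_s\vee\sigma(\tau)$. The first term on the right is then fixed. By \eqref{cascade}, the second has the law of a sum $\Sigma_k$ of $k=k(s,\tau)$ independent variables, equal to $\log\frac32$ and $\log\frac12$ with probabilities $\frac34$ and $\frac14$. So for every $c$,
\[
\PP\big(|\log a_1(\tau)|\le c\,\big|\,\tau\big)\le\sup_x\PP(|\Sigma_k-x|\le c)\Big|_{k=k(s,\tau)}\quad\text{on }\{\tau<s\}.
\]
As $s\downarrow\tau$, we have $k(s,\tau)\to\infty$, and the bound tends to $0$ by the central limit theorem. This contradicts the finiteness of $\log a_1(\tau)$.

For a pseudo-honest time, $\alpha_{s,t}$ is $\pi_s$-a.e.\ constant on $(0,s)$. Here $\alpha_{3/4,1}$ takes different values on $(0,\frac12)$ and on $[\frac12,\frac34)$, and both sets have positive $\pi_{3/4}$-measure.
\end{proof}

\section{Conclusion}

No density is needed to recognize $\bG$-martingales from $\bF$. For any default time, true martingales are characterized by their projections on the events $\{\tau\in I\}$. Non-negative local martingales are characterized by the vanishing of the derivative of the drifts of these projections.

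What the density provides is the possibility of treating the values of the default time one by one. This remains possible exactly when, on past dates, later conditional laws are absolutely continuous with respect to earlier ones. This condition involves no reference measure. It is stable under absolutely continuous changes of probability and under the ordering of several defaults.

\begin{thebibliography}{99}
\small
\bibitem{ACJ} A. Aksamit, T. Choulli and M. Jeanblanc, Thin times and random times' decomposition, \emph{Electron. J. Probab.} 26 (2021).
\bibitem{ADI} S. Ankirchner, S. Dereich and P. Imkeller, Enlargement of filtrations and continuous Girsanov-type embeddings, \emph{S\'eminaire de Probabilit\'es XL}, Springer, 2007.
\bibitem{Bar} M. T. Barlow, Study of a filtration expanded to include an honest time, \emph{Z. Wahrsch. Verw. Gebiete} 44 (1978).
\bibitem{CJZ} G. Callegaro, M. Jeanblanc and B. Zargari, Carthaginian enlargement of filtrations, \emph{ESAIM Probab. Stat.} 17 (2013); arXiv:1111.3073.
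\bibitem{CA} T. Choulli and F. Alharbi, Representation for martingales living after a random time with applications, \emph{Front. Math. Finance} 2 (2023).
\bibitem{CDV} T. Choulli, C. Daveloose and M. Vanmaele, A martingale representation theorem and valuation of defaultable securities, \emph{Math. Finance} 30 (2020).
\bibitem{CS} S. Cr\'epey and S. Song, Invariance times, \emph{Ann. Probab.} 45 (2017).
\bibitem{DMM} C. Dellacherie, B. Maisonneuve and P.-A. Meyer, \emph{Probabilit\'es et potentiel, Chapitres XVII \`a XXIV}, Hermann, 1992.
\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.
\bibitem{EJJ} N. El Karoui, M. Jeanblanc and Y. Jiao, What happens after a default: the conditional density approach, \emph{Stochastic Process. Appl.} 120 (2010), 1011--1032; arXiv:0905.0559.
\bibitem{EJJ2} N. El Karoui, M. Jeanblanc and Y. Jiao, Dynamics of multivariate default system in random environment, \emph{Stochastic Process. Appl.} 127 (2017).
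\bibitem{Fol} H. F\"ollmer, The exit measure of a supermartingale, \emph{Z. Wahrsch. Verw. Gebiete} 21 (1972).
\bibitem{FP} H. F\"ollmer and P. Protter, Local martingales and filtration shrinkage, \emph{ESAIM Probab. Stat.} 15 (2011).
\bibitem{Fon} C. Fontana, The strong predictable representation property in initially enlarged filtrations under the density hypothesis, \emph{Stochastic Process. Appl.} 128 (2018).
\bibitem{Jac} J. Jacod, Grossissement initial, hypoth\`ese (H$'$) et th\'eor\`eme de Girsanov, in \emph{Lecture Notes in Math.} 1118, Springer, 1985.
\bibitem{Jeu} T. Jeulin, \emph{Semi-martingales et grossissement d'une filtration}, Lecture Notes in Math. 833, Springer, 1980.
\bibitem{JL} Y. Jiao and S. Li, Generalized density approach in progressive enlargement of filtrations, \emph{Electron. J. Probab.} 20 (2015).
\bibitem{KLP} Y. Kchia, M. Larsson and P. Protter, Linking progressive and initial filtration expansions, arXiv:1104.4139.
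\bibitem{LR} L. Li and M. Rutkowski, Progressive enlargements of filtrations with pseudo-honest times, \emph{Ann. Appl. Probab.} 24 (2014); arXiv:1307.6389.
\bibitem{Sloc} S. Song, Local solution method for the problem of enlargement of filtration, arXiv:1302.2862.
\bibitem{Sdiff} S. Song, Random time with differentiable conditional distribution function, arXiv:1312.5709.
\bibitem{Sosf} S. Song, Optional splitting formula in a progressively enlarged filtration, \emph{ESAIM Probab. Stat.} 18 (2014).
\bibitem{Sdefl} S. Song, Local martingale deflators for asset processes stopped at a default time $S^\tau$ or right before $S^{\tau-}$, arXiv:1405.4474.
\bibitem{SY} C. Stricker and M. Yor, Calcul stochastique d\'ependant d'un param\`etre, \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978).
\end{thebibliography}

\end{document}
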